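\documentclass[reqno]{amsart}
\title[Iterated Mandelbrot cascades]{A short proof of the central limit
  theorem for iterated Mandelbrot cascades on random weighted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\moment}{\mathbf{m}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\smooth}{\mathsf{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\DeclareMathOperator{\esp}{\mathbb{E}}

\begin{document}

\begin{abstract}
  Let $\T$ send the law of the weights of a complex Mandelbrot cascade
  on a random weighted tree to the law of its total mass. For
  conservative trees, Barral and Peyri\`ere proved that the normalized
  orbit $(\T^n\mu)_{n\ge0}$ converges to a mixture of Gaussian laws,
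  provided the second and third moments of $\mu$ lie in a certain
  domain. We derive this theorem from one inequality between
  characteristic functions, applied to a single step of the dynamics.
  No moment of $\mu$ of order larger than~2 is used, so the theorem
  extends to every initial law whose variance tends to~0 under
  iteration. The functional version follows by a coupling. We also
  treat the fixed point of the non conservative case and the smoothing
  transformations of higher degree.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note returns to the iteration of Mandelbrot cascades, which
Barral, Peyri\`ere and Wen~\cite{BPW} studied on a regular tree and
Barral and Peyri\`ere~\cite{BP} on a random weighted tree. Its purpose
is to give a short proof of the main result of~\cite{BP}, a
non-standard central limit theorem, under weaker assumptions.

Let $a=(a_j)_{j\ge1}$ be non-negative random variables with
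$\esp\sum a_j=1$. Iterating the cascade construction produces complex
variables $W_n$, of expectation~1, linked by the identity in law
\begin{equation}\label{step}
  W_{n+1}=\sum_{j\ge1}a_jW_n(j)W_{n+1}(j),
\end{equation}
where the $W_n(j)$ and the $W_{n+1}(j)$ are copies of $W_n$ and
$W_{n+1}$, independent of each other and of~$a$. Suppose that
$\sum a_j=1$ almost surely, and set $1/b=\esp\sum a_j^2$ and
$1/u=\esp\sum a_j^3$. The theorem asserts that, if $(b-1)^3<(u-1)^2$,
then $(b-1)^{n/2}(W_n-1)$ converges in law to $\sqrt U\xi$, where $\xi$
is Gaussian and $U$ is the limit of an independent Mandelbrot
martingale. These are Theorems~13 and~17 of~\cite{BP}, and Theorems~21
and~23 there are the functional versions (we use the numbering of the
arXiv text). All four require $(\esp|W_0|^2,\esp|W_0|^3)$ to lie in
certain domains. On these domains $\esp|W_0|^2<b-1$, and this
inequality is all that we shall ask of~$W_0$.

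The proof in~\cite{BP}, like that in~\cite{BPW}, finds an invariant
domain for the second and third moments, bounds the normalized third
moments along the orbit, unfolds~\eqref{step} $n$~times on a tree,
estimates the accumulated remainders, and ends with a Lindeberg
argument. We dispense with these steps. We show instead that a bound
$\varepsilon|t|^2+K|t|^\kappa$, with $\kappa>2$, on the difference
between the characteristic function at time $n$ and that of the limit
passes to time $n+1$: the constant $K$ is contracted and $\varepsilon$
increases by a summable amount. To start such a bound, a finite variance
is enough.

The closest argument we know of is due to Wehr and Woo~\cite{WW}. For
explicit recursions with finitely many deterministic coefficients and
a Gaussian limit, they bound the effect of the nonlinear terms by a
summable multiple of $|t|^2$ and start the comparison at a late time.
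Both ideas are used here. Comparing characteristic functions with a
weight $|t|^\kappa$ is familiar in kinetic theory~\cite{GTW}, and is
the Fourier form of the contraction method~\cite{Ro,NR}. Gaussian
mixtures arise as limits of linear equations of the same type
in~\cite{BLM}. The point specific to~\eqref{step} is that $W_{n+1}$
occurs on both sides, and a two-term bound lets one absorb this
occurrence.

Section~\ref{cascades} recalls the construction. For completeness,
Section~\ref{dyn} proves the fixed point theorem of~\cite{BP}, whose
proof was already short. Section~\ref{clt} contains the central limit
theorem; it uses from the preceding sections only~\eqref{step} and the
formulae for second moments. Transformations of higher degree are dealt
with in Section~\ref{higher}, and the functional theorem in
Section~\ref{func}. We do not revisit the results of~\cite{BP} on the
explosion of moments and on multifractal analysis.

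\section{Mandelbrot cascades}\label{cascades}

Let $\mathscr T$ be the tree of finite words on the alphabet
$\mathbb N_+$. If $w\in\mathscr T$, then $|w|$ is its length, $w_k$ its
$k$th letter, $w|_k$ its prefix of length~$k$, and $w^-$ its parent.
We suppose that $\esp\sum a_j=1$ and $\esp(\sum a_j)^2<\infty$, and we
define $q$, $u_\kappa$ and $b$ by
\[
  \frac1q=\esp\Bigl(\sum_{j\ge1}a_j\Bigr)^2,\qquad
  \frac1{u_\kappa}=\esp\sum_{j\ge1}a_j^\kappa,\qquad bq=u_2 .
\]
Thus $q\le1$, with equality exactly when $\sum a_j=1$ almost surely.
This is the \emph{conservative case}. Except in Section~\ref{higher},
we assume $b>2$, as in~\cite{BP}.

The \emph{scenery} is a family $(a(w))_{w\in\mathscr T}$ of independent
copies of~$a$. Let $W$ be a complex variable with $\esp W=1$ and
$\esp|W|^2<bq$, and let $(W(w))_{w\in\mathscr T}$ be independent copies
of $W$, independent of the scenery. Set
\[
  A_w=\prod_{k=1}^{|w|}a_{w_k}(w|_{k-1}),\qquad
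  \Pi(w)=\prod_{k=1}^{|w|}W(w|_k),\qquad
  Y_k=\sum_{|w|=k}A_w\Pi(w).
\]
Then $(Y_k)$ is a martingale and $Y_{k+1}=\sum_ja_jW(j)Y_k(j)$, where
$Y_k(j)$ is computed in the subtree rooted at~$j$. The construction can
be run on one scenery for a pair $(W,W')$ of such variables. Separating
the diagonal terms from the others gives
\[
  bq\,\esp\overline{Y}_{k+1}Y'_{k+1}
  =\esp(\overline WW')\,\esp(\overline{Y}_kY'_k)+b-1 .
\]
So both martingales are bounded in $L^2$, and their limits satisfy
\begin{equation}\label{cov}
  Y=\sum_{j\ge1}a_jW(j)Y(j),\qquad
  \esp\overline YY'=\varphi(\esp\overline WW'),\qquad
  \text{where }\ \varphi(x)=\frac{b-1}{bq-x}.
\end{equation}
In particular $\esp|Y|^2=\varphi(\esp|W|^2)$ and
$\esp Y^2=\varphi(\esp W^2)$. The map $\T$ sends the law of $W$ to the
law of~$Y$. If $W_n$ has law $\T^n\mu$, the first identity
in~\eqref{cov} is~\eqref{step}.

\section{The dynamical system}\label{dyn}

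\subsection{Iterates of $\varphi$}

We assume that the fixed points $\alpha\le\beta$ of $\varphi$ are real,
since otherwise $\T$ cannot be iterated indefinitely. From
$\alpha+\beta=bq$, $\alpha\beta=b-1>1$ and
$(\alpha-1)(\beta-1)=b(1-q)$ we get $\alpha\ge1$, with equality if and
only if $q=1$. One has $\varphi(\alpha+y)-\alpha=\alpha y/(\beta-y)$.
Hence, by induction, with $\lambda=\alpha/\beta$,
\begin{equation}\label{iter}
  \varphi^n(\alpha+y)-\alpha
  =\frac{\lambda^ny}{1-(1+\lambda+\dots+\lambda^{n-1})\,y/\beta}
\end{equation}
for real $y\le0$ and for complex $y$ with $|y|<\beta-\alpha$.

The interval $J=[1,\alpha]\cup[1,\beta)$ is stable under~$\varphi$. For
$x\in J$ the sequence $\varphi^n(x)$ tends monotonically to~$\alpha$,
at speed $\mathrm O(\lambda^n)$ if $\alpha<\beta$ and $\mathrm O(1/n)$
if $\alpha=\beta$. Write $\moment_2(\mu)=\int|z|^2\mu(\dif z)$, and let
$\mathscr P$ be the set of laws $\mu$ on $\mathbb C$ with mean~1 and
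$\moment_2(\mu)\in J$. This set is stable under~$\T$.

\subsection{The fixed point}\label{fixed}

Let $\smooth_2\mu$ be the law of $\sum_ja_jW(j,0)W(j,1)$, where the
$W(j,i)$ have law $\mu$ and are independent of each other and of~$a$.
Following~\cite{BP}, attach independent copies of $a$ to the vertices
of a second tree $\mathscr U$, in which the children of a vertex are
labelled by $\mathbb N_+\times\{0,1\}$, and set
\begin{equation}\label{Z}
  Z_0=1,\qquad Z_{n+1}=\sum_{j\ge1}a_jZ_n(j,0)Z_n(j,1).
\end{equation}
Here $Z_n(j,i)$ is $Z_n$ computed in the subtree rooted at $(j,i)$. We
denote by $\dif$ the quadratic Wasserstein distance. For this distance
the laws with a finite second moment form a complete
space~\cite[Theorem~6.18]{Vi}.

\begin{theorem}\label{thmfix}
  \begin{enumerate}
  \item The map $\T$ has a unique fixed point $\M$ in $\mathscr P$. It
    satisfies $\moment_2(\M)=\alpha$ and, for all $\mu\in\mathscr P$,
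    \[
      \dif(\T^n\mu,\M)^2\le
      \varphi^n(\moment_2(\mu))+\alpha-2\varphi^n(1).
    \]
  \item The law $\M$ is also the unique fixed point of $\smooth_2$ in
    $\mathscr P$. The sequence $(Z_n)$ is a non-negative martingale,
    bounded in $L^2$, whose limit has law~$\M$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Start from \emph{independent} variables with laws
  $\mu,\mu'\in\mathscr P$, so that $\esp\overline WW'=1$, and apply the
  simultaneous construction $n$ times. By~\eqref{cov},
  \begin{equation}\label{indep}
    \dif(\T^n\mu,\T^n\mu')^2\le
    \varphi^n(\moment_2(\mu))+\varphi^n(\moment_2(\mu'))-2\varphi^n(1).
  \end{equation}
  For $\mu=\delta_1$ and $\mu'=\T^k\delta_1$ the right hand side is at
  most $\alpha-\varphi^n(1)$. So $(\T^n\delta_1)$ is a Cauchy sequence.
  Its limit $\M$ has mean~1 and second moment~$\alpha$. Couple
  $W\sim\T^n\delta_1$ and $W'\sim\M$ so that $\|W-W'\|_2\to0$. Then
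  $\esp|W|^2$, $\esp|W'|^2$ and $\esp\overline WW'$ all tend
  to~$\alpha$, and~\eqref{cov} gives $\|Y-Y'\|_2\to0$. Thus $\T\M=\M$.
  Taking $\mu'=\M$ in~\eqref{indep} yields the estimate and uniqueness.

  (2) By~\eqref{cov}, $\smooth_2\M=\M$. Run the recursion~\eqref{Z} from
  generation $n$ up to the root, with the initial values~1 replaced by
  independent variables of mean~1, independent of the $\sigma$-field
  $\mathscr G_n$ generated by the copies of $a$ in the generations
  before~$n$. By induction on $n$, the output has conditional
  expectation $Z_n$ given $\mathscr G_n$. Using copies of $Z_1$ as
  inputs shows that $(Z_n)$ is a martingale.

  Now use inputs of law $\mu$, where $\mu=\smooth_2\mu\in\mathscr P$.
  The output $V_n$ has law~$\mu$. Its second moment $x\in J$ solves
  $bqx=x^2+b-1$, so $x=\alpha$. With $z_n=\esp Z_n^2$ we get
  $\esp|V_n-Z_n|^2=\alpha-z_n$. Since $1\le z_n\le z_{n+1}\le\alpha$ and
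  $bqz_{n+1}=z_n^2+b-1$, we have $z_n\to\alpha$. Hence $\mu$ is the law
  of $\lim Z_n$.
\end{proof}

\begin{remark}
  So $\dif(\T^n\mu,\M)^2$ is $\mathrm O((\alpha/\beta)^n)$ if
  $\alpha<\beta$ and $\mathrm O(1/n)$ if $\alpha=\beta$. Theorem~3
  of~\cite{BP} prints these rates for $\dif$ itself, but its proof
  gives them for~$\dif^2$. The square cannot be dropped in general: for
  $q=1$ and $\mu\ne\delta_1$, by~\eqref{iter},
  $\dif(\T^n\mu,\delta_1)^2$ is of exact order $(\alpha/\beta)^n$.
\end{remark}

\section{The case $q=1$: the central limit theorem}\label{clt}

Now $\sum a_j=1$, $\alpha=1$, $\beta=b-1$ and $\M=\delta_1$. We set
$r=\sqrt{b-1}$ and assume that
\begin{equation}\label{H}
  1+r^\kappa<u_\kappa\quad\text{for some }\kappa\in(2,3].
\end{equation}
For $\kappa=3$ this is the condition $(b-1)^3<(u-1)^2$ of~\cite{BP}.
We fix a law $\mu$ of mean~1 with $1<\moment_2(\mu)<b-1$, let $W_n$
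have law $\T^n\mu$, and put
\[
  X_n=r^n(W_n-1),\qquad g_n(t)=\esp\e^{\mi\langle t,X_n\rangle},\qquad
  Q_n(t)=\esp\langle t,X_n\rangle^2,
\]
where $t\in\mathbb C$ and $\langle t,z\rangle=\Re(\bar tz)$.

\subsection{Covariances}

Let $\ell(y)=(b-2)y/(b-2-y)$. By~\eqref{cov} and~\eqref{iter},
\begin{equation}\label{var}
  \esp|X_n|^2\to\ell\bigl(\esp|W_0-1|^2\bigr)>0,\qquad
  \esp X_n^2\to\ell\bigl(\esp(W_0-1)^2\bigr).
\end{equation}
As $2Q_n(t)=|t|^2\esp|X_n|^2+\Re(\bar t^{\,2}\esp X_n^2)$, the
quadratic forms $Q_n$ converge to a non-zero form~$Q$. Let $\xi$ be a
centered Gaussian vector with $\esp\langle t,\xi\rangle^2=Q(t)$.

\subsection{The linearized equation}

If $g$ and $h$ are the characteristic functions of centered square
integrable variables $X$ and $X'$, define
\[
  \Gamma(g,h)(t)=\esp\prod_{j\ge1}g(a_jt)\,h(ra_jt).
\]
This is the characteristic function of $\sum_ja_j(X(j)+rX'(j))$, all
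the copies being independent. Let us say that two functions are
\emph{$(\varepsilon,K)$-close} if the modulus of their difference is at
most $\varepsilon|t|^2+K|t|^\kappa$ for all~$t$.

\begin{lemma}\label{close}
  If $g,\tilde g$ are $(\varepsilon',K')$-close and $h,\tilde h$ are
  $(\varepsilon,K)$-close, then $\Gamma(g,h)$ and
  $\Gamma(\tilde g,\tilde h)$ are
  \[
    \Bigl(\frac{\varepsilon'+(b-1)\varepsilon}{b},\
    \frac{K'+r^\kappa K}{u_\kappa}\Bigr)\text{-close}.
  \]
\end{lemma}

\begin{proof}
  For numbers in the closed unit disc,
  $|\prod x_j-\prod y_j|\le\sum|x_j-y_j|$. So the difference is at most
  $\esp\sum_j|g-\tilde g|(a_jt)+\esp\sum_j|h-\tilde h|(ra_jt)$. It
  remains to use $\esp\sum a_j^2=1/b$ and
  $\esp\sum a_j^\kappa=1/u_\kappa$.
\end{proof}

On the tree $\mathscr U$ of Section~\ref{fixed}, define
\[
  U_0=1,\qquad
  U_{n+1}=\sum_{j\ge1}a_j^2\bigl(U_n(j,0)+r^2U_n(j,1)\bigr).
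\]
This is the non-negative martingale of~\cite{BP}. Let $U$ be its limit,
taken independent of~$\xi$. Then $\esp U\le1$, and $\sqrt U\xi$ has
characteristic function $\psi(t)=\esp\e^{-UQ(t)/2}$. The next lemma is
classical in substance (see~\cite{KP,DL}).

\begin{lemma}\label{limit}
  One has $\psi=\Gamma(\psi,\psi)$ and
  $\psi(t)=1-Q(t)/2+\mathrm o(|t|^2)$ at~$0$. In particular $\esp U=1$.
\end{lemma}

\begin{proof}
  The functions $\psi_n(t)=\esp\e^{-U_nQ(t)/2}$ converge to $\psi$ and
  satisfy $\psi_{n+1}=\Gamma(\psi_n,\psi_n)$. Since $\esp U_1=1$ and
  $\esp U_1^2<\infty$, we have $|\psi_1-\psi_0|=\mathrm O(|t|^4)$, so
  these two bounded functions are $(0,K)$-close for some~$K$. By
  Lemma~\ref{close}, $\psi_{n+1}$ and $\psi_n$ are $(0,K\tau^n)$-close,
  where $\tau=(1+r^\kappa)/u_\kappa<1$. Therefore $\psi$ and $\psi_n$
  are $(0,K\tau^n/(1-\tau))$-close. For $n=0$ this gives the expansion.
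  By Lemma~\ref{close} again, it also gives
  $\Gamma(\psi_n,\psi_n)\to\Gamma(\psi,\psi)$.
\end{proof}

\begin{lemma}\label{error}
  There is $C$ such that
  $|g_{n+1}(t)-\Gamma(g_{n+1},g_n)(t)|\le Cr^{-n}|t|^2$ for all $n$
  and~$t$.
\end{lemma}

\begin{proof}
  Since $\sum a_j=1$, Equation~\eqref{step} says that $X_{n+1}$ has the
  law of $S+R$, where
  \[
    S=\sum_{j\ge1}a_j\bigl(X_{n+1}(j)+rX_n(j)\bigr),\qquad
    R=r^{-n}\sum_{j\ge1}a_jX_n(j)X_{n+1}(j).
  \]
  The characteristic function of $S$ is $\Gamma(g_{n+1},g_n)$, and
  $\esp R=0$. By~\eqref{var} and Minkowski's inequality given~$a$, we
  have $\|S\|_2=\mathrm O(1)$ and $\|R\|_2=\mathrm O(r^{-n})$. For real
  $x$ and $y$,
  \[
    |\e^{\mi(x+y)}-\e^{\mi x}-\mi y|
    =|\e^{\mi x}(\e^{\mi y}-1-\mi y)+\mi y(\e^{\mi x}-1)|
    \le y^2/2+|xy|.
  \]
  Put $x=\langle t,S\rangle$ and $y=\langle t,R\rangle$, and take
  expectations.
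\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thmclt}
  Suppose that $q=1$, that~\eqref{H} holds, and that $\esp W_0=1$ and
  $1<\esp|W_0|^2<b-1$. Then $(b-1)^{n/2}(W_n-1)$ converges in law to
  $\sqrt U\xi$.
\end{theorem}

\begin{proof}
  Set $\rho=r^\kappa/(u_\kappa-1)$ and $\eta_n=Cr^{-n}b/(b-1)$.
  By~\eqref{H}, $\rho<1$. We claim that
  \begin{equation}\label{claim}
    g_n,\psi\text{ are }(\varepsilon,K)\text{-close}
    \quad\Longrightarrow\quad
    g_{n+1},\psi\text{ are }(\varepsilon+\eta_n,\rho K)\text{-close}.
  \end{equation}
  Indeed, let $\varepsilon'$ be the least non-negative number such that
  $g_{n+1}$ and $\psi$ are $(\varepsilon',\rho K)$-close. It is finite,
  because both laws are centered and have a finite variance. We have
  $\psi=\Gamma(\psi,\psi)$ and $(\rho+r^\kappa)/u_\kappa=\rho$. So, by
  Lemmas~\ref{close} and~\ref{error}, $g_{n+1}$ and $\psi$ are
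  \[
    \Bigl(\frac{\varepsilon'+(b-1)\varepsilon}{b}+Cr^{-n},\ \rho K\Bigr)
    \text{-close}.
  \]
  By minimality, $\varepsilon'$ does not exceed the first of these two
  numbers. This means $\varepsilon'\le\varepsilon+\eta_n$, which
  is~\eqref{claim}.

  Now fix $\varepsilon>0$, and choose $k$ such that
  $\sum_{n\ge k}\eta_n\le\varepsilon$ and
  $|Q_k(t)-Q(t)|\le\varepsilon|t|^2$ for all~$t$. As
  $g_k(t)=1-Q_k(t)/2+\mathrm o(|t|^2)$, Lemma~\ref{limit} provides
  $\delta>0$ such that $|g_k(t)-\psi(t)|\le\varepsilon|t|^2$ for
  $|t|\le\delta$. Hence $g_k$ and $\psi$ are $(\varepsilon,K)$-close
  with $K=2\delta^{-\kappa}$. By~\eqref{claim},
  \[
    |g_n(t)-\psi(t)|\le2\varepsilon|t|^2+\rho^{n-k}K|t|^\kappa
    \qquad(n\ge k).
  \]
  Let $n\to\infty$, then $\varepsilon\to0$, and apply L\'evy's
  continuity theorem.
\end{proof}

When $W_0$ is real, so is $\xi$. If $\sigma_n^2$ is the variance of
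$W_n$, it then follows from~\eqref{var} that $(W_n-1)/\sigma_n$
converges in law to $\sqrt U$ times an independent standard normal
variable. This is the form of Theorem~13 of~\cite{BP}. When $W_0$ is not
real, $y'=\esp(W_0-1)^2$ and $y=\esp|W_0-1|^2$ satisfy $|y'|\le y$ and
$y'\ne y$. So $|\ell(y')|<\ell(y)$, and $Q$ is positive definite.

\section{Transformations of higher degree}\label{higher}

Here we only assume $b>1$. Let $N$ be a non-negative integer valued
variable, with mean $m>0$, whose generating function $f(x)=\esp x^N$
has a radius of convergence larger than~1. Let $(N_j)_{j\ge1}$ be
copies of $N$, jointly independent of~$a$. They may be independent or
all equal: both choices occur in~\cite{BP}, and the proofs do not
distinguish them. Each vertex now carries a copy of $(a,(N_j))$.

In the cascade, replace the weight $W(wj)$ by a product
$\widetilde W(wj)$ of $N_j(w)$ independent copies of~$W$. This defines a
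map $\T_N$, and~\eqref{cov} holds with $\widetilde W(j)$ in its first
identity and $\varphi_N=\varphi\circ f$ in its second. Let
$\smooth_{N+1}\mu$ be the law of $\sum_ja_j\prod_{i=0}^{N_j}W(j,i)$.
In $\mathscr U$ the children of a vertex are now the $(j,i)$ with
$0\le i\le N_j$, and $Z_{n+1}=\sum_ja_j\prod_{i=0}^{N_j}Z_n(j,i)$.

\subsection{Fixed points}

Suppose that $\varphi_N$ has a fixed point in
$\{x\ge1:f(x)<bq\}$, and let $\alpha$ be the smallest one. Let $J$ be
the set of points whose orbit stays in this set and tends to~$\alpha$.
Since $\varphi_N$ is increasing and strictly convex and
$\varphi_N(1)\ge1$, the set $J$ contains $[1,\alpha]$, and it contains
$[1,\beta)$ if there is a second fixed point~$\beta$. Define
$\mathscr P$ from $J$ as before. Then Theorem~\ref{thmfix} holds for
$\T_N$, $\smooth_{N+1}$ and $\varphi_N$. The proof is the same, with
$xf(x)$ in place of $x^2$ in the two equations for second moments.
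Thanks to the independent coupling, only real orbits of $\varphi_N$
occur, so no further assumption is needed for complex laws.

\subsection{Central limit theorem}

Suppose $q=1$ and $b>1+m$. Set $r=\sqrt{(b-1)/m}$, so that $\alpha=1$
and $\varphi_N'(1)=r^{-2}<1$. Let $U$ be the limit of the martingale
\[
  U_0=1,\qquad U_{n+1}=\sum_{j\ge1}a_j^2
  \Bigl(U_n(j,0)+r^2\sum_{i=1}^{N_j}U_n(j,i)\Bigr).
\]

\begin{theorem}\label{thmN}
  Suppose that $1+mr^\kappa<u_\kappa$ for some $\kappa\in(2,3]$. Let
  $\mu\in\mathscr P\setminus\{\delta_1\}$, and let $W_n$ have law
  $\T_N^n\mu$. Then the covariance of $X_n=r^n(W_n-1)$ has a non-zero
  limit, and $X_n$ converges in law to $\sqrt U\xi$, where $\xi$ is
  centered Gaussian with this limit covariance and independent of~$U$.
\end{theorem}

\begin{proof}
  Three points of Section~\ref{clt} have to be adapted.

  First, let $y_n$ be either $\sigma_n^2=\esp|W_n-1|^2$ or
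  $\esp(W_n-1)^2$. Then $y_n\to0$ and
  $y_{n+1}=\varphi_N(1+y_n)-1=r^{-2}y_n(1+\mathrm O(|y_n|))$. So
  $\sum|y_n|<\infty$ and $r^{2n}y_n$ converges, to a positive limit in
  the case of $\sigma_n^2$. This replaces~\eqref{var}.

  Second, set $\Gamma(g,h)(t)=\esp\prod_jg(a_jt)h(ra_jt)^{N_j}$. As
  $mr^2=b-1$, Lemma~\ref{close} holds with $mr^\kappa$ in place of
  $r^\kappa$. The same change is made in $\tau$ and~$\rho$. Since
  $U_1\le1+r^2\sum a_jN_j$ is square integrable, Lemma~\ref{limit}
  holds too.

  Third, in Lemma~\ref{error} the variable $X_n(j)$ is replaced by
  $\widetilde X_n(j)=r^n(\widetilde W_n(j)-1)$. Expanding the product
  into orthogonal terms, we see that
  $\widetilde X_n(j)-\sum_{i=1}^{N_j}X_n(j,i)$ is centered, with second
  moment
  \begin{equation}\label{tilde}
    r^{2n}\bigl(f(1+\sigma_n^2)-1-m\sigma_n^2\bigr)=\mathrm O(r^{-2n}).
  \end{equation}
  Moving these differences from $S$ to $R$ proves the lemma for the
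  new~$\Gamma$.

  The proof of Theorem~\ref{thmclt} now applies word for word.
\end{proof}

\section{The functional central limit theorem}\label{func}

We return to the setting of Theorem~\ref{thmclt}. Let $[w]$ be the set
of infinite words with prefix~$w$. As $\sum a_j=1$, the scenery defines
a probability measure $\nu$ on infinite words by $\nu([w])=A_w$. Let
$\Pi_n$ be the product $\Pi$ built with weights of law $\T^n\mu$. The
cascade measure with these weights is
\[
  \nu_n([w])=\lim_{k\to\infty}\sum_{|v|=k}\Pi_n(v)\,\nu([v]\cap[w]).
\]
Let $(X(v))_{v\in\mathscr T}$ be independent copies of $\sqrt U\xi$,
independent of the scenery, and set
\begin{equation}\label{M}
  M_n(w)=r^{n+1}(\nu_n-\nu)([w]),\qquad
  M(w)=r\sum_{k\ge1}\sum_{|v|=k}X(v)\,\nu([v]\cap[w]).
\end{equation}
Separating the terms with $k\le|w|$ from the others shows that $M$ is
the finitely additive measure of~\cite[Section~8.2]{BP}.

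If there is an integer $c$ such that $a_j=0$ for $j>c$, the words $w$
on $\{1,\dots,c\}$ encode the $c$-adic intervals $I_w\subset[0,1]$. We
then denote by $F_n$ and $F$ the continuous functions which vanish
at~$0$ and whose increments over each $I_w$ are $M_n(w)$ and $M(w)$.
Their existence is part of the next statement.

\begin{theorem}\label{thmfunc}
  Under the assumptions of Theorem~\ref{thmclt}, the family
  $(M_n(w))_{w\in\mathscr T}$ converges in law to
  $(M(w))_{w\in\mathscr T}$ for the product topology. In the $c$-adic
  case, $F_n$ and $F$ exist almost surely, and $F_n$ converges in law
  to $F$ in $C([0,1],\mathbb C)$. Both convergences also hold
  conditionally on the scenery, almost surely.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thmclt} and Skorokhod's representation theorem, we
  may assume that $X_n\to X=\sqrt U\xi$ almost surely. Since
  $\esp|X_n|^2\to\esp|\xi|^2=\esp|X|^2$, the convergence also holds
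  in~$L^2$. Attach to the vertices $v$ independent copies of
  $((X_n)_{n\ge0},X)$, independent of the scenery, and build $\Pi_n$
  with the weights $1+r^{-n}X_n(v)$. Then
  $\Pi_n(v)-\Pi_n(v^-)=r^{-n}\Pi_n(v^-)X_n(v)$, and telescoping gives
  \begin{equation}\label{Mn}
    M_n(w)=r\sum_{k\ge1}\sum_{|v|=k}\Pi_n(v^-)X_n(v)\,\nu([v]\cap[w]).
  \end{equation}

  For $|v|=k$, let $D(v)$ stand for $\Pi_n(v^-)X_n(v)$, for $X(v)$, or
  for their difference. Given the scenery and the generations
  before~$k$, these variables are independent and centered. With
  $\gamma=\moment_2(\mu)<b$, we have $\moment_2(\T^n\mu)\le\gamma$, so
  $\|D(v)\|_2\le C'\gamma^{k/2}$ with $C'$ independent of $n$ and~$k$.
  For the difference, the norm $d_{n,k}=\|D(v)\|_2$ tends to~0 as
  $n\to\infty$, because $\Pi_n(v^-)$ tends to~1 in $L^2$ and is
  independent of $X_n(v)$.

  Put $s_k=(\sum_{|v|=k}A_v^2)^{1/2}$. As $\esp s_k^2=b^{-k}$, we have
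  $\sum_k\gamma^{k/2}s_k<\infty$ almost surely. Fix a scenery with this
  property; norms are now taken given the scenery. The sum
  $\sum_{|v|=k}D(v)\nu([v]\cap[w])$ has $L^2$ norm at most
  $\|D(v)\|_2\,s_k$. So the series in~\eqref{M} and~\eqref{Mn}
  converge, and by dominated convergence
  \[
    \|M_n(w)-M(w)\|_2\le r\sum_{k\ge1}d_{n,k}s_k\longrightarrow0 .
  \]

  In the $c$-adic case, view $\nu$ as a measure on $[0,1]$. It has no
  atom, since $\max_{|v|=k}A_v\le s_k\to0$. In~\eqref{M}
  and~\eqref{Mn}, replace $\nu([v]\cap[w])$ by $\nu(I_v\cap[0,t])$. The
  continuous function $t\mapsto\sum_{|v|=k}D(v)\nu(I_v\cap[0,t])$ runs
  along the polygonal line joining the partial sums of
  $\sum_{|v|=k}D(v)A_v$, taken from left to right. By Doob's
  inequality, the supremum of its modulus has $L^2$ norm at most
  $2\|D(v)\|_2\,s_k$. Hence both series converge uniformly, almost
  surely. Their sums are $F_n$ and $F$, and
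  \[
    \Bigl\|\sup_{0\le t\le1}|F_n(t)-F(t)|\Bigr\|_2
    \le2r\sum_{k\ge1}d_{n,k}s_k\longrightarrow0 .
  \]
  This proves the conditional statements. The others follow by
  integrating over the scenery.
\end{proof}

\begin{remark}
  A functional theorem for general $N$ is left open in~\cite{BP}. In
  the setting of Theorem~\ref{thmN} with independent $N_j$,
  Theorem~\ref{thmfunc} holds with each $X(v)$ distributed as a sum of
  $N$ independent copies of $\sqrt U\xi$. Indeed, by~\eqref{tilde},
  $\widetilde X_n$ can be coupled so as to converge in $L^2$ to such a
  sum. The above proof then applies with $\widetilde X_n$ in place of
  $X_n$ and $\gamma=f(\moment_2(\mu))<b$.
\end{remark}

\section{Final remarks on the assumptions}

The bound on $\esp|W_0|^2$ in Theorem~\ref{thmclt} cannot be relaxed.
If $\esp|W_0|^2=b-1$, the variance of $W_n$ is constant. If
$\esp|W_0|^2>b-1$, the second moment reaches or exceeds $b$ after
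finitely many steps.

Condition~\eqref{H} always holds on a regular tree, where $u_3=b^2$.
So the central limit theorems of~\cite{BPW} hold whenever
$1<\esp W_0^2<b-1$. In general,~\eqref{H} says exactly that $U$ is not
identically~0. To see this, recall Biggins' theorem~\cite{Bi,Ly}: if
non-negative weights $B_i$ have a bounded sum of mean~1 and
$\esp\sum B_i|\log B_i|<\infty$, their martingale has a non-zero limit
with positive probability if and only if $\esp\sum B_i\log B_i<0$. For
the weights $a_j^2$ and $r^2a_j^2$, this expectation is twice the
derivative at~2 of the convex function
$\kappa\mapsto(1+r^\kappa)/u_\kappa$, whose value at~2 is~1. It is
therefore negative if and only if~\eqref{H} holds.

When~\eqref{H} fails, we do not know which normalization of $W_n-1$,
if any, leads to a non-trivial limit.

\end{document}
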